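\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}

\begin{document}

\title{Virtual Unknotting Numbers and the Knots in Spatial Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the virtual unknotting number of Fleming and Mellor, computed in classical diagrams, with the ordinary unknotting number.  We show that each is bounded by a function of the other, and that the virtual unknotting number is 2 exactly when the unknotting number is 1.  Both results come from a rigidity property of virtual diagrams: if a diagram with $k$ virtual crossings represents a classical knot, then any way of making those crossings classical gives a knot within $f(k)$ crossing changes of it.  We also show that every graph has an embedding in which every cycle has unknotting number at most 1, so intrinsic knotting cannot force either number to be large.
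\end{abstract}

\tableofcontents

\section{Introduction} \label{S:intro}

A {\it virtual knot diagram}, in the sense of Kauffman \cite{ka}, may have virtual crossings as well as classical ones.  To {\it virtualize} a classical crossing is to replace it by a virtual crossing.  In the other direction, a {\it resolution} of a virtual diagram is a classical knot obtained by making each virtual crossing classical, in either of the two ways.  Fleming and Mellor \cite{fm} defined the {\it virtual unknotting number} $vu(K)$ as the least number of virtualizations needed to trivialize $K$.  They wanted to measure the strength of intrinsic knotting, the phenomenon discovered by Conway and Gordon \cite{cg}.  They proved that $vu(K)\geq 2$ when $K$ has non-trivial Jones polynomial, conjectured that this holds for all non-trivial classical knots, and found that twist knots have $vu=2$.  Later lower bounds based on writhe invariants, such as those in \cite{kkkp}, vanish for classical knots.

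Two virtualizations can imitate a crossing change, so $vu(K)\leq 2u(K)$, where $u$ is the unknotting number.  A bound in the other direction is much less obvious, because the moves which trivialize a virtual diagram may change its resolutions any number of times along the way.  Our main result is that such a bound exists.  We also settle the first cases exactly: $vu(K)$ is never 1, and $vu(K)=2$ if and only if $u(K)=1$.

The proofs start from Kuperberg's theorem on minimal surfaces for virtual knots \cite{ku}.  Dye and Kauffman \cite{dk} and Silver and Williams \cite{sw} used such surfaces to show that certain diagrams with few virtual crossings are non-classical, and theirs is the closest earlier work that we know.  Our main tool is an exchange argument of the kind used for least area surfaces by Freedman, Hass and Scott \cite{fhs}.

We then return to graphs.  Flapan, Mellor and Naimi \cite{fmn} showed that large complete graphs force large linking numbers and large coefficients of the Conway polynomial.  In contrast, we show that no graph forces a knot of unknotting number 2.

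These results have limits.  Like the Jones polynomial argument in \cite{fm}, they concern classical diagrams of classical knots, and we do not know whether starting from a virtual diagram of $K$ can lower the count.  We give no explicit form for the bound on $u$.  We also do not settle the larger problem behind \cite{fm}, which is to recognize the intrinsically knotted graphs.

Section \ref{S:surfaces} translates resolutions into the language of thickened surfaces.  Section \ref{S:unknotting} contains the exchange argument and the general bound.  Section \ref{S:two} treats diagrams with at most two virtual crossings, and Section \ref{S:graphs} treats spatial graphs.

\section{Virtual Knots and Thickened Surfaces} \label{S:surfaces}

We work in the piecewise linear category.  Surfaces are oriented, $\Sigma$ is always closed and connected, $I=[0,1]$, and virtual diagrams are drawn on $S^2$.  We write $d(K,K')$ for the least number of crossing changes taking a classical knot $K$ to $K'$.

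The {\it graph} $\Gamma$ of a diagram has the classical crossings as vertices, and its edges run straight through the virtual crossings.  By adding a kink, we may always assume that $\Gamma$ has a vertex.  Thickening vertices to disks and edges to bands gives the {\it ribbon surface} of the diagram, and capping its boundary with disks gives the {\it Carter surface}.  The same definitions apply to a diagram on $\Sigma$.  Two diagrams are {\it isomorphic} if an orientation-preserving homeomorphism of their ribbon surfaces carries one to the other.  Isomorphic diagrams represent the same virtual knot, and in this way virtual knots correspond to knots in thickened surfaces $\Sigma\times I$, up to isotopy, homeomorphism of $\Sigma$ and stabilization \cite{cks,kk}.

A {\it spanning annulus} is a properly embedded annulus in $\Sigma\times I$ which joins the two boundary components and whose core is not null-homotopic.  It is isotopic to a {\it vertical} annulus $c\times I$, and we say that it {\it lies over} $c$.  More generally, let $F\neq S^2$ be a compact surface.  A disjoint family of spanning annuli and of squares meeting $\partial F\times I$ in two vertical arcs can be made vertical by an isotopy of $F\times I$ fixed on $\partial F\times I$ \cite[Lemma 3.4]{wa}.

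Kuperberg proved that each virtual knot has a unique representative which cannot be destabilized.  We use this in the following form.

\begin{thm}[Kuperberg \cite{ku}] \label{T:kuperberg}
If $\Sigma$ has positive genus and $J\subset\Sigma\times I$ represents a classical knot, then some spanning annulus is disjoint from $J$.  Classical knots which are equivalent as virtual knots are isotopic.
\end{thm}

\begin{defn}
A {\bf handle system} $H$ on a surface of genus $g$ consists of simple closed curves $m_1,l_1,\dots,m_g,l_g$ which are disjoint, except that $m_i$ crosses $l_i$ once.  Given a diagram transverse to these curves, the {\bf weight} $w(c)$ of a curve is the number of points in which it meets the diagram.  The weight of $H$ is the sum of the weights of its curves.
\end{defn}

Attach 2-handles to $\Sigma\times I$ along the curves $m_i\times\{0\}$ and $l_i\times\{1\}$, and cap off the two resulting spheres.  This gives $S^3$.  We write $K(J,H)$ for the image of a knot $J\subset\Sigma\times I$.  It depends only on the isotopy classes of $J$ and of the curves.

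\begin{lem} \label{L:dictionary}
A diagram of $J$ on $\Sigma$ is isomorphic to a virtual diagram with $\sum_i w(m_i)w(l_i)$ virtual crossings, of which $K(J,H)$ is a resolution.  Every resolution of a diagram with $k$ virtual crossings arises in this way from a surface of genus $k$ with all weights equal to 1.  In that case, interchanging $m_i$ and $l_i$ changes the resolution at the $i$th virtual crossing.
\end{lem}

\noindent{\sc Proof:}  Let $T_i$ be a thin neighborhood of $m_i\cup l_i$.  It is a punctured torus, which the diagram meets in $w(m_i)$ arcs crossing $m_i$ and $w(l_i)$ arcs crossing $l_i$.  Replace $T_i$ by a disk in which these two families cross each other virtually in a rectangular grid.  This gives an isomorphic virtual diagram on $S^2$.  The union of $T_i\times I$ with its two 2-handles is a ball, in which the first family passes over the second.  So $K(J,H)$ is a resolution.  For the converse, replace a disk around each virtual crossing by a punctured torus.  $\Box$

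\section{Virtual Unknotting Number} \label{S:unknotting}

\begin{defn}
For a classical knot $K$, let $vu(K)$ be the least $k$ such that virtualizing $k$ crossings in some classical diagram of $K$ gives a diagram of the trivial virtual knot.
\end{defn}

A second Reidemeister move turns a crossing $\sigma$ into a twist $\sigma\sigma\sigma^{-1}$.  If we virtualize the first two of these crossings, they cancel and leave $\sigma^{-1}$.  Hence $vu(K)\leq 2u(K)$.  To obtain a bound in the other direction, we will lower the genus of the surface step by step, and control the resolutions at each step.

\subsection{Straightening an annulus} \label{SS:annulus}

\begin{prop} \label{P:straighten}
Let $\Sigma$ have positive genus, let $J\subset\Sigma\times I$ represent a classical knot, and fix a diagram of $J$ and a handle system $H$.  Then $J$ and the curves of $H$ can be isotoped so that the curves still form a handle system, no weight has increased, and the diagram is disjoint from an essential simple closed curve.
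\end{prop}

\noindent{\sc Proof:}  By Theorem \ref{T:kuperberg}, there is a spanning annulus $A$ disjoint from $J$, lying over some curve $a$.  At most one curve of $H$ is isotopic to $a$.  If there is one, we set it aside until the end of the proof.

Consider families of spanning annuli $M_i$, $L_i$ lying over the remaining curves $m_i$, $l_i$, in general position with $A$ and $J$, and with the following properties:
\begin{itemize}
\item each annulus meets $J$ in no more points than the weight of its curve;
\item the annuli are disjoint, except that $M_i$ and $L_i$, when both are present, cross along one arc $v_i$ joining $\Sigma\times\{0\}$ to $\Sigma\times\{1\}$.
\end{itemize}
The vertical annuli form such a family.  Call the points of $A\cap\bigcup v_i$ {\it triple points}.  Choose a family with the fewest triple points and, subject to this, with the least total number of components of the sets $A\cap M_i$ and $A\cap L_i$.

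These curves cut $A$ into {\it faces}, whose corners lie at triple points or on $\partial A$.  Give a face $F$ with $n$ corners the {\it index} $\chi(F)-n/4$.  The index is additive, so the indices sum to $\chi(A)=0$.  Corners on $\partial A$ come in pairs, and the two sides at a triple point lie in $M_i$ and $L_i$ for the same $i$.  So a face $F$ of positive index is a disk of one of four kinds:
\begin{itemize}
\item[(i)] it has no corners;
\item[(ii)] it has two corners, both on $\partial A$;
\item[(iii)] it has two corners, both triple points;
\item[(iv)] it has two corners on $\partial A$ and one at a triple point.
\end{itemize}
We show that none of these occurs.

In cases (i) and (ii), $F$ meets a single annulus of the family, say $M_i$, in a null-homotopic circle or in an arc with both ends on one boundary component.  This curve cuts a disk $F'$ from $M_i$.  The arc $v_i$ misses the curve and reaches both boundary components, so it misses $F'$.  Replace $F'$ by a parallel copy of $F$.  Since $F$ misses $J$, we get an allowed family with the same triple points and fewer curves of intersection, a contradiction.

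In cases (iii) and (iv), $F$ has sides $\alpha\subset M_i$ and $\beta\subset L_i$.  In case (iii) the two corners are distinct points, since otherwise $\alpha$ and $\beta$ would be closed curves in $A$ crossing exactly once.  Let $\nu$ be the subarc of $v_i$ between them.  The simple closed curves $\alpha\cup\nu\subset M_i$ and $\beta\cup\nu\subset L_i$ are homotopic, while $m_i$ and $l_i$ are independent in homology.  So these curves bound disks $F_M\subset M_i$ and $F_L\subset L_i$.  In case (iv), let $\nu$ be the subarc of $v_i$ from the triple point to the boundary component which $F$ meets.  Then the arcs $\alpha\cup\nu$ and $\beta\cup\nu$ cut off disks $F_M\subset M_i$ and $F_L\subset L_i$.  In both cases the rest of $v_i$ lies outside these disks.

The surface $F\cup F_M\cup F_L$ is a sphere or a properly embedded disk, so it cuts off a ball.  The interior of this ball misses the family, and the ball fills one of the four quadrants along $\nu$.  By symmetry, assume that $|F_L\cap J|\leq|F_M\cap J|$.  Push $M_i$ across the ball and slightly beyond it, so that $F_M$ is replaced by a parallel copy of $F_L\cup F$.  The number of intersections with $J$ does not increase.  The new annulus meets $L_i$ in a single arc, obtained from $v_i$ by replacing $\nu$ with a parallel copy of $\beta$ which misses $A$.  So there are fewer triple points, again a contradiction.

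Every face therefore has index 0.  No curve of intersection is a core of $A$, because no annulus of the family lies over $a$.  No curve is an inessential circle without triple points, because the disk it bounds in $A$ would contain a face of positive index.  So either the family misses $A$, or every face is a quadrilateral.

Suppose there is a triple point.  Since $A$ is connected, some quadrilateral has one side on $\partial A$ and its other two corners at triple points.  Its neighbors along $\partial A$ are of the same kind.  These quadrilaterals form a collar of a component of $\partial A$, and their inner sides continue straight through the triple points.  They form a core of $A$ lying in one annulus of the family, which is impossible.

So the family meets $A$ in disjoint arcs, each joining the two boundary circles.  Make $A$ and these arcs vertical.  Cut along $A$, and make the pieces of the $M_i$ and the arcs $v_i$ vertical.  Cut again, and make the pieces of the $L_i$ vertical.  These isotopies carry $J$ to a knot whose diagram misses $a$ and meets each remaining curve no more often than before.

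Finally, suppose a curve was set aside.  Its isotopy class now has the representative $a$, of weight 0.  Choose representatives for all the classes of $H$ with least total weight and, subject to this, with the fewest crossings among themselves.  No weight exceeds the original one.  If two of the curves formed a bigon, we could exchange the sides of an innermost bigon of that pair, removing two crossings without changing the total weight.  By the bigon criterion \cite{fam}, the curves are pairwise in minimal position, so they form a handle system.  $\Box$

\subsection{Bounding the unknotting number} \label{SS:bound}

The next two lemmas let us pass to the Carter surface.  Their constants do not depend on the number of classical crossings.

\begin{lem} \label{L:carter}
For each $N$ there is a number $\psi(N)$ with the following property.  If a knot diagram on $\Sigma$ has a handle system of weight at most $N$, then it has a handle system of weight at most $\psi(N)$ on its Carter surface $\Sigma'$.
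\end{lem}

\noindent{\sc Proof:}  Remove from $\Gamma$ a short arc around each point where it meets the given system.  Let $Q$ be a thin neighborhood of what remains.  We can view $Q$ as a subsurface of both $\Sigma$ and $\Sigma'$.  In $\Sigma$ it misses the handle system, so its components are planar and its boundary circles are null-homologous.  These circles therefore have intersection number 0 with every cycle of $\Gamma$.  The cycles of $\Gamma$ generate $H_1(\Sigma')$, so each circle of $\partial Q$ also separates $\Sigma'$.

Let $W$ be the closure of $\Sigma'-Q$.  It follows that the genus of $\Sigma'$ is the sum of the genera of the components of $W$.  The diagram meets $W$ in at most $N$ disjoint arcs, which cut $W$ into disks.  Apart from disks containing no arc, $W$ has at most $N$ components, and there are finitely many possibilities for such a component together with its arcs, up to homeomorphism.  Fix a handle system for each possibility.  Together these give a handle system on $\Sigma'$ whose weight is bounded in terms of $N$.  $\Box$

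\begin{lem} \label{L:redraw}
For each $k$ there is a number $\varphi(k)$ with the following property.  If $E$ and $E'$ are isomorphic virtual knot diagrams, each with at most $k$ virtual crossings, and $K$ and $K'$ are resolutions of $E$ and $E'$, then $d(K,K')\leq\varphi(k)$.
\end{lem}

\noindent{\sc Proof:}  Mark each edge of the common graph $\Gamma$ which passes through a virtual crossing in $E$ or in $E'$.  At most $4k$ edges are marked.  On each of them choose a {\it middle arc} containing all such passages, and delete the corresponding piece of band from the ribbon surface.  Call the components of what remains {\it blocks}.  Each of $E$ and $E'$ embeds the blocks disjointly in $S^2$, with the middle arcs in the complementary {\it regions}.

Let $Z$ be a region for $E$.  Each component of $S^2-Z$ is a disk containing part of the knot.  Since the knot is connected, any two boundary circles of $Z$ are joined by a chain of middle arcs and boundary circles.  Conversely, circles joined by such a chain bound the same region.  So the grouping of the boundary circles into regions can be read from the ribbon surface, and is the same for $E$ and $E'$.  Thus each region $Z$ for $E$ corresponds to a region $Z'$ for $E'$, and the identification of their boundaries extends to a homeomorphism.  A region containing no middle arc is a disk.

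We can now pass from $K$ to $K'$ by replacing the tangle in $Z$ with the tangle in $Z'$, for at most $4k$ regions in turn.  During one replacement the rest of the knot lies in disjoint balls, namely the thickened disks of $S^2-Z$.  The exterior of these balls in $S^3$ is simply connected.  The old and new arcs have the same endpoints, so they are homotopic in this exterior, and hence related by crossing changes there.

Each of the two tangle diagrams has at most $4k$ arcs and $k$ crossings, and its union with the boundary of its region is connected.  So there are finitely many possibilities for each, with labeled endpoints, up to homeomorphism.  Fix the homeomorphism from $Z$ to $Z'$ and the crossing changes once for each pair of possibilities.  This bounds the cost of every replacement in terms of $k$.  $\Box$

\begin{thm} \label{T:main}
There is a function $f$ with the following property.  If a virtual diagram with $k$ virtual crossings represents a classical knot $K_0$, then every resolution $K$ of the diagram satisfies $d(K,K_0)\leq f(k)$.
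\end{thm}

\noindent{\sc Proof:}  We prove by induction on $g$ that there are numbers $b(g,N)$ such that
$$d(K(J,H),K_0)\leq b(g,N)$$
whenever $\Sigma$ has genus at most $g$, the knot $J\subset\Sigma\times I$ represents a classical knot $K_0$, and $H$ has weight at most $N$ for some diagram of $J$.  By Theorem \ref{T:kuperberg}, we can take $b(0,N)=0$.

Suppose $\Sigma$ has positive genus.  By Proposition \ref{P:straighten}, we may assume that the diagram misses an essential simple closed curve.  This does not change $K(J,H)$ or increase the weight.  The Carter surface $\Sigma'$ of the diagram then has smaller genus than $\Sigma$.  Let $J'\subset\Sigma'\times I$ be the knot with the same diagram, and let $H'$ be a handle system of weight at most $\psi(N)$, given by Lemma \ref{L:carter}.

By Lemma \ref{L:dictionary}, the knots $K(J,H)$ and $K(J',H')$ are resolutions of isomorphic virtual diagrams, with at most $N^2$ and $\psi(N)^2$ virtual crossings.  Since $J'$ also represents $K_0$, Lemma \ref{L:redraw} allows us to take
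$$b(g,N)=\varphi\left(N^2+\psi(N)^2\right)+b\left(g-1,\psi(N)\right).$$
This completes the induction.  By Lemma \ref{L:dictionary}, the theorem holds with $f(k)=b(k,2k)$.  $\Box$

\medskip

Taking $K_0$ to be the unknot gives the comparison we wanted.

\begin{cor} \label{C:compare}
Every classical knot satisfies $vu(K)\leq 2u(K)$ and $u(K)\leq f(vu(K))$.  In particular, a family of knots has bounded virtual unknotting number if and only if it has bounded unknotting number.
\end{cor}

\section{Diagrams with Two Virtual Crossings} \label{S:two}

For $k\leq 2$ we can replace Theorem \ref{T:main} by an exact statement.  A knot runs through each virtual crossing twice, and we call the two corresponding points of $\Gamma$ the {\it passages} of the crossing.

\subsection{Consecutive passages and cuts} \label{SS:cuts}

\begin{lem} \label{L:consecutive}
Let the virtual diagram $E$ represent a classical knot $K_0$.  Suppose that some arc of $E$ has no classical crossings and contains exactly one passage of each virtual crossing.  Then the resolution in which this arc is always on top is $K_0$, and so is the resolution in which it is always underneath.
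\end{lem}

\noindent{\sc Proof:}  Replace a disk around the arc by a punctured torus, as in Lemma \ref{L:dictionary}.  We get a knot $J$ in a thickened torus and a handle system $m,l$ with $w(m)=1$.  The two resolutions are the knots $K(J,H)$ for the two orderings of $m$ and $l$.  By Proposition \ref{P:straighten}, we may assume that the diagram misses an essential simple closed curve $a$.  Pushing $m$ across bigons, we may also assume that $m$ and $a$ are in minimal position.  Neither step increases $w(m)$ or changes its parity, so $w(m)$ is still 1.

In particular, $m$ is not parallel to $a$.  Cutting along $a$ gives an annulus which contains the diagram, and in which $m$ becomes a union of arcs joining the two boundary circles.  These arcs all meet the diagram with the same parity, so there is just one of them.  Thus $a$ crosses $m$ once, and $J$ is a parallel of $a$ with a classical knot $K_1$ tied in it locally.  So $J$ represents $K_1$, and $K_1=K_0$ by Theorem \ref{T:kuperberg}.

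In either embedding in $S^3$, the curve $a$ lies on a standard torus and crosses the meridian of one of the two solid tori once.  It is therefore unknotted, and the image of $J$ is $K_1$.  $\Box$

\medskip

The hypothesis is automatic when $E$ has one virtual crossing, so in that case both resolutions are $K_0$.

\begin{defn}
A {\bf cut} of a virtual diagram is a minimal set of passages whose removal disconnects $\Gamma$.
\end{defn}

Removing a cut leaves two components, and the knot goes from one to the other at each passage of the cut.  So a cut has an even number of passages.

\begin{lem} \label{L:cut}
Suppose that $E$ has $k\geq 1$ virtual crossings and represents a classical knot.  Then some diagram $E'$ with $k$ virtual crossings represents the same knot and has a cut.  The virtual crossings of $E$ and $E'$ can be matched so that corresponding resolutions are the same knot.
\end{lem}

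\noindent{\sc Proof:}  Pass to a surface $\Sigma$ of genus $k$ by Lemma \ref{L:dictionary}, apply Proposition \ref{P:straighten}, and return to a virtual diagram $E'$.  The weights remain equal to 1, since their parity cannot change.  So $E'$ has $k$ virtual crossings and the same resolutions as $E$.

On $\Sigma$, the graph $\Gamma$ of $E'$ misses an essential simple closed curve.  Hence the map $H_1(\Gamma;\mathbb{Z}_2)\to H_1(\Sigma;\mathbb{Z}_2)$ is not onto, and some non-empty set of curves of the handle system meets every cycle of $\Gamma$ an even number of times in total.  The curves meet $\Gamma$ exactly at the passages.  Thus a non-empty set of passages meets every cycle evenly, and such a set disconnects $\Gamma$.  $\Box$

\medskip

When $k=2$, a cut has two or four passages.  We reduce the second case to the first.

\begin{prop} \label{P:four}
Suppose that $E$ has two virtual crossings and represents a classical knot, and that its four passages form a cut.  Then an isotopy of a classical tangle in $E$, fixing its boundary, gives a diagram which has a cut with two passages.
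\end{prop}

\noindent{\sc Proof:}  The two sides of the cut are disjoint connected subsets of $S^2$.  So $E$ consists of two classical tangles in disjoint disks, joined by four strands which make two virtual crossings side by side.  Number the strands $1,2,3,4$ counterclockwise around the first disk, so that 1 crosses 2 and 3 crosses 4.  Counterclockwise around the second disk they appear as $3,4,1,2$, which is the same cyclic order.

The surface made of the two disks and four bands therefore has two boundary circles, each running along all four bands.  Capping them gives a torus $T$, and $E$ gives a knot $J\subset T\times I$.  Let $C\subset T$ be the dual graph, with a vertex in each cap and an edge across each band.  Then $C\times I$ consists of four square {\it walls}, meeting along two vertical arcs, and $J$ punctures each wall once.  Cutting along the walls leaves two cubes, each containing one of the tangles.  Call a tangle {\it diagonal} if it joins puncture 1 to puncture 3.  Since $J$ is a knot, at most one of the tangles is diagonal.

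By Theorem \ref{T:kuperberg}, some spanning annulus $A$ misses $J$.  Choose it to meet the two vertical arcs in the fewest points and, subject to this, to meet the walls in the fewest curves.  The walls cut $A$ into faces, whose indices we define as in Proposition \ref{P:straighten}.

We claim that some disk face $F$ with at most four corners separates the punctures of its cube into two adjacent pairs.  First suppose there is a face of positive index.  It is of one of the kinds (i)--(iv), with the points on the vertical arcs playing the part of triple points.  So its boundary bounds a disk on the boundary of the cube which meets only one wall or two adjacent walls.  This disk contains an even number of punctures.  If it contained none, we could push $A$ across the ball between the two disks, contradicting minimality.  So it contains two adjacent punctures, as claimed.

Otherwise all faces have index 0.  An annular face without corners cannot occur, since a boundary circle of such a face would be null-homotopic and would bound a disk in $A$ containing a face of positive index.  So all faces are quadrilaterals.  If the claim fails, then no face in the cube of a non-diagonal tangle separates its punctures.  In each such cube, the four punctures can be joined by a tree which misses $A$.  Using these trees, and the strands of the diagonal tangle if there is one, we find two closed curves missing $A$.  One goes out through wall 1 and returns through wall 3, and the other does the same with walls 2 and 4.  These curves are linearly independent in $H_1(T)$, so they cannot both have intersection number 0 with $A$.  This proves the claim.

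After renumbering cyclically, $F$ separates $\{1,2\}$ from $\{3,4\}$.  Let $s$ be the boundary of the vertical diagonal rectangle of the cube which separates the same pairs.  On a four-punctured sphere, two simple closed curves which separate the same pairs are either isotopic or have geometric intersection number at least 4.  Each corner of $F$ on a vertical edge contributes at most one intersection with $s$.  Each side of $F$ on the top or bottom of the cube uses two corners and, after straightening, contributes at most one intersection.  So we could have four intersections only if all four corners lay on the two vertical edges of $s$.  But then $\partial F$ would lie in walls 2 and 3, or in walls 4 and 1, and could not separate $\{1,2\}$ from $\{3,4\}$.

Thus $\partial F$ is isotopic to $s$, and we can isotope the tangle off the diagonal rectangle, fixing its boundary.  Its two strands then have no crossings with each other, and the passages at the ends of either strand form a cut.  $\Box$

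\subsection{Knots with virtual unknotting number two} \label{SS:two}

\begin{thm} \label{T:two}
If a diagram with two virtual crossings represents a classical knot $K_0$, then two of its resolutions, which differ at both crossings, are equal to $K_0$.
\end{thm}

\noindent{\sc Proof:}  Let $e_i$ and $f_i$ be the passages of the virtual crossing $c_i$.  By Lemma \ref{L:cut} and Proposition \ref{P:four}, we may assume that there is a cut with two passages.  It divides the knot into arcs $X$ and $Y$ which have no classical crossings with each other.

An arc which crosses only itself lies in a disk missing the rest of the diagram.  We may shrink this disk and slide it along the knot through an adjacent virtual crossing.  This changes neither the virtual knot nor any of the resolutions.

Suppose first that the cut is $\{e_1,f_1\}$.  The oriented smoothing of $c_1$ turns $X$ and $Y$ into closed curves, which could cross each other only at $c_2$.  Two closed curves in $S^2$ cross an even number of times, so $e_2$ and $f_2$ lie on the same arc, say $Y$.  Slide $X$ through $c_1$.  Then $c_1$ is a kink, and removing it leaves one virtual crossing.  By Lemma \ref{L:consecutive}, all four resolutions are $K_0$.  The same holds if the cut is $\{e_2,f_2\}$.

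Otherwise we may assume that the cut is $\{e_1,e_2\}$, and that $f_2$ lies on $Y$.  If $f_1$ also lies on $Y$, then $X$ crosses only itself, and we slide it past $e_2$.  If $f_1$ lies on $X$, extend $Y$ slightly to include $e_2$.  The extended arc crosses only itself, and we slide it past $e_1$.  In both cases $e_1$ and $e_2$ become consecutive along the knot, and Lemma \ref{L:consecutive} gives the two resolutions.  $\Box$

\begin{cor} \label{C:two}
No classical knot has $vu(K)=1$, and $vu(K)=2$ if and only if $u(K)=1$.
\end{cor}

\noindent{\sc Proof:}  If one virtualization trivializes a diagram of $K$, then $K$ is trivial by Lemma \ref{L:consecutive}.  If two do, then by Theorem \ref{T:two} two opposite resolutions of these crossings are trivial, and $K$ differs from one of them in at most one crossing.  Conversely, if $u(K)=1$, then $K$ is non-trivial and $vu(K)\leq 2$.  $\Box$

\medskip

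The first assertion is Conjecture 1 of \cite{fm}, for classical diagrams.  The second shows that $vu(K)\geq 3$ for every composite knot, since knots of unknotting number one are prime \cite{sc}.  We do not know whether the value 3 occurs.

\begin{ques}
Is $vu(K)=2u(K)$ for every classical knot?  If not, can the function $f$ in Theorem \ref{T:main} be taken to be linear?
\end{ques}

\section{Intrinsically Knotted Graphs} \label{S:graphs}

A finite graph is {\it intrinsically virtually knotted of degree $k$} if each of its diagrams with at most $k$ virtual crossings has a cycle which is a non-trivial virtual knot \cite{fm}.  This holds whenever each embedding of the graph contains a knot with $vu>k$, as one sees by resolving the virtual crossings.  By Corollary \ref{C:two}, that criterion applies with $k=1$ to every intrinsically knotted graph.  We now show that it applies with $k=2$ to no graph at all.

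We use Habiro's $C_k$-moves \cite{ha}.  A {\it $C_k$-move} is surgery on a tree clasper with $k+1$ disk leaves, each of which meets the knot once.  It takes place in a regular neighborhood of the clasper, which is a ball.  If the strand through any one leaf is deleted, the move changes the remaining strands only by an isotopy in that ball.  We need two facts.
\begin{itemize}
\item Two knots have the same Vassiliev invariants of order less than $k$, with values in any abelian group, if and only if one is obtained from the other by a sequence of $C_k$-moves and isotopies.  This is the theorem of Goussarov and Habiro \cite{ha}.
\item For every knot $K$ and every $k$, some knot of unknotting number one has the same Vassiliev invariants of order less than $k$ as $K$.  This is due to Ohyama, Taniyama and Yamada \cite{oty}.
\end{itemize}

The next lemma is the higher-order form of a method which Taniyama and Yasuhara \cite{ty} use for delta and clasp-pass moves.

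\begin{lem} \label{L:onecycle}
Let $h$ be an embedding of a graph $G$, and let $\gamma$ be a cycle with at most $k+1$ edges.  Any $C_k$-move on the knot $h(\gamma)$ can be realized by a change of $h$ which preserves the knot types of all other cycles and all linking numbers.
\end{lem}

\noindent{\sc Proof:}  Ignore the rest of the graph for the moment.  Slide the leaves along $h(\gamma)$, keeping their cyclic order, until they avoid the vertices and every edge of $\gamma$ passes through at least one of them.  Then make the leaves small and the clasper thin.  By general position, it misses the other edges and vertices of $h(G)$, so we can perform the move on the whole graph.

Any other cycle omits an edge of $\gamma$, and hence omits the strand through some leaf.  Its knot type is therefore unchanged.  Of two disjoint cycles, either one is $\gamma$ and the other misses the ball in which the move takes place, or their union omits an edge of $\gamma$.  In both cases the linking number is unchanged.  $\Box$

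\begin{thm} \label{T:graphs}
Every finite graph has an embedding in which each cycle has unknotting number at most 1, and hence virtual unknotting number at most 2.  Given any embedding $h$ and any $n$, it can be chosen to have the same linking numbers as $h$, and the same Vassiliev invariants of order at most $n$ on each cycle.
\end{thm}

\noindent{\sc Proof:}  Choose $k$ larger than both $n$ and the number of vertices.  For each cycle $\gamma$, the two facts above give a sequence of $C_k$-moves from $h(\gamma)$ to a knot of unknotting number one.  Carry out these sequences one cycle at a time, using Lemma \ref{L:onecycle}.  The moves for one cycle do not disturb any other.  $\Box$

\medskip

So the large linking numbers and Conway coefficients forced in \cite{fmn} can all occur in an embedding in which each knot is one crossing change from trivial.

Naimi \cite{na} asks whether, for each $b$, some graph contains a knot of bridge number at least $b$ in every embedding.  By Theorem \ref{T:graphs}, this cannot be proved with a lower bound for the bridge number which also bounds the unknotting number, such as the number of generators of the Alexander module.  By Lemma \ref{L:onecycle}, a positive answer would mean that, for each $b$, some values of the Vassiliev invariants up to a finite order are taken only by knots of bridge number at least $b$.  We leave this question open.

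\end{document}
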